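\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frm}{\mathfrak m}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\frbr}{\mathfrak{br}}
\newcommand{\frel}{\mathfrak{el}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\tO}{\mathsf O}
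\newcommand{\tU}{\mathsf U}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tD}{\mathsf D}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\tT}{\mathsf T}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\inder}{\mathfrak{inder}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Triple system models of Lie superalgebras]{All the triple system models of simple modular Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The finite dimensional simple orthosymplectic triple systems over an algebraically closed field of characteristic $\ne 2$ are classified. In particular, Elduque's problem of classifying the simple orthogonal triple systems in prime characteristic is solved. His models of $\frbr(2;3)$ and $\frel(5;3)$ become part of a complete list, which covers every exceptional modular Lie superalgebra of Bouarroudj, Grozman and Leites in odd characteristic except $\frbr(2;5)$. The latter is shown to have no such model.
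\end{abstract}

\maketitle

\section*{Introduction}

In odd characteristic $p$, the classification of the Lie superalgebras with indecomposable Cartan matrix in \cite{BGL} contains fourteen exceptions with nonzero odd part. These are $\frbr(2;5)$ and $\frel(5;5)$ for $p=5$ and, for $p=3$, $\frbr(2;3)$, $\frel(5;3)$ and ten members $\frg(r,s)$ of the Supermagic Square \cite{CE1}. Elduque \cite{Models} gave models of $\frbr(2;3)$, $\frel(5;3)$ and $\frbr(2;5)$. The first two come from the construction that attaches a Lie superalgebra $\frg(T)$ to an orthosymplectic triple system $T$, applied to systems of superdimension $3|2$ and $16|0$. He also found a system of superdimension $16|18$ whose derivations form $\frel(5;3)$.

These results leave open which triple systems exist. The purely odd (symplectic) systems are classified in \cite{EldNew}, on the basis of \cite{Meyberg,Brown}. The purely even (orthogonal) ones are classified in characteristic $0$ in \cite{EKO,EldNew}, by means of Kac's classification of the simple Lie superalgebras. That tool is missing in prime characteristic, where the problem is posed in \cite[\S 4]{EldNew}. The later constructions through tensor categories \cite{Kannan,CE3} give more models of the exceptional superalgebras, but do not address this problem.

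The aim of this paper is to classify all the simple orthosymplectic triple systems, in any characteristic $p\ne 2$ (Theorem \ref{th:main}). Apart from three classical families, the outcome is the following:
\begin{enumerate}
\item[(i)] The orthogonal triple systems are a one-parameter family in dimension $4$, and one system in each of the dimensions $7$, $8$ if $p\ne 3$, or $7$, $13$, $16$, $25$ if $p=3$. Thus the sixteen dimensional system in \cite{Models} was the last one missing.
\item[(ii)] There are exactly eleven systems with nonzero even and odd parts if $p=3$, three if $p=5$, and two otherwise.
\end{enumerate}
As a consequence, $\frbr(2;3)$ is of the form $\frg(T)$ in exactly one way, $\frel(5;3)$ in exactly two, and $\frbr(2;5)$ in none. Also, the simple Lie superalgebras with nonzero odd part that are the sum of a subalgebra $\frsl_2$ and of trivial and natural modules for it are determined, with no assumption about a Cartan matrix or about the even part.

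The existence of the exceptional systems will be deduced from known constructions. What is new is that there are no others. The proof of (i) uses no classification other than Hurwitz's theorem, while the proof of (ii) uses (i) and the known list of symplectic triple systems.

\medskip

The examples are collected, and the main theorem is stated, in \S 1. In \S 2 the weight spaces of an orthogonal triple system are shown to be one dimensional, and the configurations of three weights are found. This leads to the classification of the orthogonal triple systems in \S 3. The remaining systems are dealt with in \S 4, and the consequences for Lie superalgebras are drawn in \S 5.

\medskip

Throughout, $k$ is an algebraically closed field of characteristic $p\ne 2$ ($p=0$ is allowed), and all spaces are finite dimensional over $k$. In exponents of $-1$, a homogeneous element stands for its parity. The symbol $\frpsl$ means $\frsl$ modulo its center, and $\frg(2,3)$ and $\frg(2,6)$ denote the simple derived subalgebras of the corresponding entries of the Supermagic Square.

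\section{Orthosymplectic triple systems}

Let $T$ be a superspace with a nonzero even supersymmetric bilinear form $(.|.)$ and an even trilinear product $[xyz]=d_{x,y}z$. Write
\begin{gather*}
\sigma_{x,y}z=(-1)^{yz}(x|z)y-(y|z)x,\\
\{xyz\}=[xyz]-\sigma_{x,y}z,\qquad \Phi(x,y,z,w)=(\{xyz\}|w).
\end{gather*}
The next definition is a rewording of \cite[Definition 6.2]{CE2}.

\begin{definition}
$T$ is an \emph{orthosymplectic triple system} if $\{xyz\}$ is super skew-symmetric in its three arguments, and each $d_{x,y}$ lies in $\frosp(T)$ and is a derivation of the triple product. It is \emph{nondegenerate} if $(.|.)$ is nondegenerate.
\end{definition}

Then $\Phi$ is super skew-symmetric too. The span of the maps $d_{x,y}$ is denoted by $\inder T$. The systems with $T\subuno=0$ are the orthogonal triple systems of \cite{Okubo}, and those with $T\subo=0$ are, up to the sign of the form, the symplectic triple systems. The others will be called \emph{mixed}. Let $V$ be an odd two dimensional space with a nonzero alternating form.

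\begin{proposition}[{\cite[Theorem 6.3]{CE2}, \cite[\S 4]{Models}}]\label{pr:gT}
A simple orthosymplectic triple system is nondegenerate, and the converse holds except for $p=3$ and superdimension $0|2$. If $T$ is nondegenerate, then
\[
\frg(T)=\frsp(V)\oplus\inder T\oplus(V\otimes T)
\]
is a simple Lie superalgebra in a natural way. Conversely, let $\frg\ne\frsp(V)$ be a simple Lie superalgebra which is the direct sum of a subalgebra $\frsp(V)\subseteq\frg\subo$ and of trivial and natural modules for it. Then $\frg\cong\frg(T)$ for a nondegenerate $T$, where $T\subo$ and $T\subuno$ are the multiplicity spaces of the natural module in $\frg\subuno$ and $\frg\subo$, respectively.
\end{proposition}

(The $\mathbb Z_2$-grading required in the references is automatic, since $V\otimes V$ is the sum of the trivial and the adjoint module.)

\smallskip

\noindent\emph{Classical systems.} Let $(.|.)$ be nondegenerate, let $r\in\{0,1,3\}$, and let $J_1,\dots,J_r$ be anticommuting even elements of $\frosp(T)$ with $J_i^2=1$ that span a Lie subalgebra. Put
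\begin{equation}\label{eq:classical}
d_{x,y}=\sigma_{x,y}+\sum_{i=1}^r\bigl((J_ix|y)J_i-\sigma_{J_ix,J_iy}\bigr).
\end{equation}
Each summand gives a super skew-symmetric triple product. The map $\sigma_{x,y}-\sum\sigma_{J_ix,J_iy}=\sigma_{x,y}+\sum J_i\sigma_{x,y}J_i$ commutes with all the $J_i$, and each $J_j$ annihilates $\sum J_i\otimes J_i$. Hence $T$ is an orthosymplectic triple system. It is said to be of type $\tO$, $\tU$ or $\tQ$, for $r=0$, $1$ or $3$. In type $\tU$ we have $T=W\oplus W^*$, and in type $\tQ$ we have $T=V'\otimes W$, with $\frsl(V')\cong\frsl_2$ spanned by the $J_i$. As in \cite[Examples 2.26]{EldNew}, $\frg(T)$ is of type $\frosp$ for $r=0,3$ and of type $\frpsl$ for $r=1$.

The purely even classical systems will be written $\tO_n$, $\tU_{2m}$, $\tQ_{4m}$, the index being the dimension. Their inner derivation algebras are $\frso_n$, $\fr{gl}_m$ or $\frsl_m$, and $\frsl_2\oplus\frsp_{2m}$. Primes will indicate purely odd systems.

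\smallskip

\noindent\emph{Exceptional orthogonal triple systems} (\cite[\S 4]{EldNew}, \cite[\S 3]{Models}). For $\lambda\in k$, let $\tD_\lambda$ have a basis formed by two orthogonal hyperbolic pairs $x,x'$ and $y,y'$, with $(x|x')=(y|y')=1$ and $\{x'xy\}=\lambda y$. Here $\frso_4=\frn_+\oplus\frn_-$, with $\sigma_{x,y}\in\frn_+$, and $d_{u,v}$ is obtained by multiplying the components of $\sigma_{u,v}$ by $1\pm\lambda$. We have $\tD_\lambda\cong\tD_{-\lambda}$, $\tD_0=\tO_4$, $\tD_1=\tU_4$ and $\tD_{-3}=\tQ_4$, the $J_i$ spanning $\frn_+$ in the last case. For $\lambda\neq\pm1$, $\frg(\tD_\lambda)$ is of type $D(2,1;\alpha)$. There are also the following systems, each of which is an irreducible module for its inner derivations:
\[
\begin{array}{c|cc|cccc}
&\multicolumn{2}{c|}{p\ne 3}&\multicolumn{4}{c}{p=3}\\
T&\tT_7&\tT_8&\tT_7&\tT_{13}&\tT_{16}&\tT_{25}\\ \hline
\inder T&\frg_2&\frso_7&\frpsl_3&\frsp_6&\frso_9&\fr f_4\\
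\frg(T)&G(3)&F(4)&\frg(2,3)&\frg(4,3)&\frel(5;3)&\frg(8,3)
\end{array}
\]
The system $\tT_{16}$ is called $T_{2S_8}$ in \cite{Models}.

\begin{proposition}[{\cite[\S 2]{EldNew}, after \cite{Meyberg,Brown}}]\label{pr:odd}
The nondegenerate symplectic triple systems, with their inner derivation algebras, are the following:
\begin{enumerate}
\item $\tO'_{2n}$, $\tU'_{2n}$ and $\tQ'_{2n}$, with $\frsp_{2n}$, $\fr{gl}_n$ or $\frsl_n$, and $\frsl_2\oplus\frso_n$. Here $\tQ'_2=\tO'_2$ and $\tQ'_4=\tU'_4$.
\item $\tT'_4$ (only for $p\ne3$), $\tT'_{14}$, $\tT'_{20}$, $\tT'_{32}$, $\tT'_{56}$, with $\frsl_2$, $\frsp_6$, $\frpsl_6$, $\frso_{12}$, $\fr e_7$. Their Lie algebras $\frg(T)$ have types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$.
\item For $p=3$, further two dimensional systems \cite[Proposition 2.7]{EldNew}, and a system $\tT'_8$, with the nonclassical simple Lie algebra $L(1)$ of \cite{Kostrikin}.
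\end{enumerate}
Those of dimension $>2$ and not of type $\tU$ are irreducible modules.
\end{proposition}

\noindent\emph{Exceptional mixed systems.} Consider the simple Lie superalgebras $\frg$ in Table \ref{ta:mixed} (see \cite{EldNew,EldModular,CE1,Models}), where $(n)$ is an irreducible module of dimension $n$. For $\frbr(2;3)$, take the system $B(4,2)^0$ of \cite[\S 4]{Models}. In the other cases, take as $\frsp(V)$ the subalgebra attached to the highest root of the first simple ideal of $\frg\subo$. The highest weights of $\frg\subuno$ take the value $1$ on its coroot. So Proposition \ref{pr:gT} applies, and gives a system $T$ with $\frg(T)\cong\frg$. Its superdimension is found by counting weights. It is not classical, because $\frg$ is not of type $\frosp$ or $\frpsl$. The columns $T\subo$ and $T\subuno$ will be justified in \S 4.

\begin{table}[ht]
\[
\begin{array}{c|ccc|ccc}
p&\frg&\frg\subo&\frg\subuno&\operatorname{sdim}T&T\subo&T\subuno\\ \hline
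\ne3&G(3)&\frg_2\oplus\frsl_2&(7)\otimes(2)&4|4&\tD_{-5/3}&\tT'_4\\
\ne3&F(4)&\frso_7\oplus\frsl_2&(8)\otimes(2)&4|6&\tD_{-2}&\tQ'_6\\
5&\frel(5;5)&\frso_{11}&(32)&8|14&\tT_8&\tQ'_{14}\\ \hline
3&\frbr(2;3)&L(1)&(8)&3|2&\tO_3&\dim 2\\
3&\frg(3,3)&\frso_7&(8)\oplus(8)&4|6&\tD_{-2}&\tQ'_6\\
3&\frg(1,6)&\frsp_6&(14)&5|4&\tO_5&\tO'_4\\
3&\frg(2,6)&\frpsl_6&(20)&6|8&\tO_6&\tU'_8\\
3&\frg(4,3)&\frsp_6\oplus\frsl_2&(13)\otimes(2)&8|4&\tQ_8&\tO'_4\\
3&\frel(5;3)&\frso_9\oplus\frsl_2&(16)\otimes(2)&8|10&\tQ_8&\tQ'_{10}\\
3&\frg(4,6)&\frso_{12}&(32)&8|16&\tO_8&\tQ'_{16}\\
3&\frg(8,3)&\fr f_4\oplus\frsl_2&(25)\otimes(2)&12|14&\tQ_{12}&\tT'_{14}\\
3&\frg(8,6)&\fr e_7&(56)&12|32&\tO_{12}&\tT'_{32}\\
3&\frg(3,6)&\frsp_8&(40)&13|6&\tT_{13}&\tO'_6\\
3&\frg(6,6)&\frso_{13}&(64)&16|18&\tT_{16}&\tQ'_{18}
\end{array}
\]
\caption{The exceptional mixed systems}\label{ta:mixed}
\end{table}

\begin{theorem}\label{th:main}
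Any nondegenerate orthosymplectic triple system, and in particular any simple one, is isomorphic to one of the following:
\begin{enumerate}
\item a classical system \eqref{eq:classical};
\item $\tD_\lambda$ $(\lambda\in k)$, $\tT_7$, $\tT_8$ $(p\neq3)$, or $\tT_{13}$, $\tT_{16}$, $\tT_{25}$ $(p=3)$;
\item a symplectic triple system in Proposition \ref{pr:odd}\,(2) or (3);
\item a system in Table \ref{ta:mixed}.
\end{enumerate}
\end{theorem}

This is the union of Proposition \ref{pr:odd} and Theorems \ref{th:even} and \ref{th:mixed}.

From now on $T$ is nondegenerate. Let $\fr d$ be the Lie algebra of even derivations of $T$ in $\frosp(T)$, and let $\frs$ be its ideal $(\inder T)\subo$. For pairs $x,y$ and $u,v$ of elements of equal parity we have $(d_{x,y}u|v)=(d_{u,v}x|y)$. Therefore
\begin{equation}\label{eq:form}
\langle d,d_{x,y}\rangle=-(dx|y)
\end{equation}
defines a nondegenerate, symmetric, $\fr d$-invariant bilinear form on $\frs$. We will often use the rule $[d,d_{x,y}]=d_{dx,y}+(-1)^{dx}d_{x,dy}$ for a derivation $d$.

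\begin{lemma}
Let $S\subseteq T\subo$ be a nondegenerate subsystem and, for $x,y\in S$, let $\pi(x,y)$ be the restriction of $d_{x,y}$ to $S^\perp$. Then, summing cyclically over $x,y,z$,
\begin{equation}\label{eq:P}
\Phi(x,y,z,w)1=\pi(\{xyz\},w)+\cyc\bigl(\pi(z,w)-(z|w)\bigr)\pi(x,y).
\end{equation}
In particular, if $S=\tD_\lambda$ with its basis $x,x',y,y'$, then
\begin{equation}\label{eq:four}
\pi(x',y')\pi(x,y)-\pi(x,y')\pi(x',y)=\bigl(1+\pi(y',y)\bigr)\bigl(\lambda+\pi(x',x)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $a\in S^\perp$ we have $d_{z,a}x=(z|x)a-\pi(z,x)a$. Expand both sides of $[d_{x,y},d_{z,a}]=-[d_{z,a},d_{x,y}]$ by the derivation rule. The terms involving $(.|.)$ cancel, and what remains is $d_{\{xyz\},a}+\cyc d_{z,\pi(x,y)a}=0$. Apply this to $w$ to get \eqref{eq:P}. For \eqref{eq:four}, take $z=x'$ and $w=y'$.
\end{proof}

\section{Weights in orthogonal triple systems}

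In this section and the next one, $T\subuno=0$. Let $\fr t$ be maximal among the abelian subalgebras of $\fr d$ that consist of semisimple elements. Let $\fr c$ be its centralizer in $\fr d$, and let $T=\bigoplus T_\alpha$ be the weight space decomposition. Then $(T_\alpha|T_\beta)=0$ unless $\alpha+\beta=0$. The semisimple part $c_s$ of any $c\in\fr c$ lies in $\fr d$, and hence in $\fr t$. So $c$ has the only eigenvalue $\alpha(c_s)$ on $T_\alpha$. Note also that
\begin{equation}\label{eq:h}
d_{x',x}x=(x|x')x\ \text{ if $(x|x)=0$},\qquad [d_{x',x},d]=d_{x,dx'}-d_{x',dx}\ \text{ for $d\in\fr d$}.
\end{equation}

\begin{proposition}\label{pr:mult}
All the weight spaces of $T$ have dimension at most $1$.
\end{proposition}
\begin{proof}
If $\dim T_0\geq2$, then $T_0$ contains a hyperbolic pair $x,x'$, and $d_{x',x}\in\fr c$ has the eigenvalue $1$ on $T_0$. This is impossible. The nonzero weights are dealt with in four steps.

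\smallskip
\emph{Step 1: a Casimir element.} Let $(a_i)$ and $(b_i)$ be dual bases of the ideal $\frs\cap\fr c$ of $\fr c$, relative to \eqref{eq:form}. Then $d_{x',x}=\sum(a_ix|x')b_i$ for $x\in T_\alpha$ and $x'\in T_{-\alpha}$, and $C=\sum a_ib_i$ is central in the enveloping algebra of $\fr c$.

Say that a $\fr c$-module has weight $\mu$ if each $c$ has the only eigenvalue $\mu(c_s)$ on it. If $M_1$ and $M_2$ are irreducible of weight $\mu$, then $\fr c$ acts by nilpotent maps on $\Hom(M_1,M_2)$, so $M_1\cong M_2$ by Engel's theorem. (This fact goes back to Zassenhaus.) Hence $C$ has one and the same eigenvalue $C(\mu)$ on all the modules of weight $\mu$. On a tensor product, $C$ is the sum of its actions on the factors and of twice the actions of $\Omega=\sum a_i\otimes b_i$ on the pairs of factors.

Fix a weight $\alpha\ne0$, and put $M=T_\alpha$ and $M'=T_{-\alpha}$. For $x\in M$ and $x'\in M'$, let $N(x',x)$ be the restriction of $d_{x',x}-(x|x')1$ to $M$. It is nilpotent by \eqref{eq:h}. For $y\in M$ and $y'\in M'$,
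\begin{equation}\label{eq:N}
\begin{split}
(N(x',x)y|y')&=\bigl((\Omega-1)(x\otimes y)\,|\,x'\otimes y'\bigr)\\
&=\Phi(x',x,y,y')+(y|x')(x|y')-(x|x')(y|y').
\end{split}
\end{equation}
This is skew-symmetric in $x,y$ and in $x',y'$, so $\Omega(x\otimes x)=x\otimes x$. With dual bases $(u_j)$ and $(u_j')$ of $M$ and $M'$,
\[
(Cx|x')=\sum_j(d_{u'_j,x}u_j|x')=(x|x')-\tr N(x',x)=(x|x').
\]
Thus $C=1$ on $M$. Evaluating on $x\otimes x$ and on $x\otimes x\otimes x$, we get
\begin{equation}\label{eq:C}
C(\alpha)=1,\qquad C(2\alpha)=4,\qquad C(3\alpha)=9
\end{equation}
for any nonzero weight $\alpha$. Moreover, $1$ is the only eigenvalue of $\Omega$ on $M\otimes M$. Since $9\ne1$, the element $3\alpha$ is not a nonzero weight, so $\dim T_{3\alpha}\leq1$.

\smallskip
\emph{Step 2: $\dim M\leq3$ and $N=0$.} By \eqref{eq:N},
\[
(d_{x,y}x'|y')=\tfrac12\bigl((\Omega+3)(x\otimes y-y\otimes x)\,|\,x'\otimes y'\bigr).
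\]
As $\Omega+3$ is invertible, the map $\delta:\bigwedge^2M\to\frs$, $x\wedge y\mapsto d_{x,y}$, is injective.

Fix $x,x'$ with $(x|x')=1$ and put $h=d_{x',x}$. Let $\xi\in\bigwedge^2M$ satisfy $\delta(\xi)x=0$. Then \eqref{eq:h} gives $\delta(h\xi)=\delta(x\wedge\delta(\xi)x')$, so $h\xi\in x\wedge M$. But $h$ preserves $x\wedge M$ and has the only eigenvalue $2$ on $\bigwedge^2M$. Hence $\xi\in x\wedge M$. As $\delta(\xi)x\in T_{3\alpha}$ for all $\xi$, it follows that $\binom{\dim M-1}{2}\leq1$, that is, $\dim M\le 3$.

Now write $N_{ij}^{lm}=(N(u_l',u_i)u_j|u_m')$. By skew-symmetry, any nonzero entry is, up to sign, of the form $N_{ij}^{lj}$. The traces $\sum_jN_{ij}^{lj}$ vanish. For $i\ne l$ this sum has at most one nontrivial term, which is thus $0$. The equations with $i=l$ force all the $N_{ij}^{ij}$ to vanish, since $p\ne2$. So $N=0$.

\smallskip
\emph{Step 3: if $\dim M\geq2$, the only nonzero weights are $\pm\alpha$.} By Step 2, each $d_{x',x}$ acts by opposite scalars on $M$ and $M'$. Hence these maps commute with each other. Let $\beta\ne0,\pm\alpha$ be a weight, and let $z\in T_\beta$ be a common eigenvector for them. Take $z'\in T_{-\beta}$ with $(z|z')=1$. Let $E$ be the restriction of $d_{z',z}$ to $M$, and let $\omega$ be its only eigenvalue. Then
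\[
d_{x',x}z=(Ex|x')z\qquad(x\in M,\ x'\in M').
\]
Choose linearly independent $x,y\in M$ with $Ex=\omega x$ and $Ey-\omega y\in kx$, and choose $x',y'\in M'$ dual to them. Since $N=0$, these four vectors span a subsystem $\tD_1$. As $d_{x,y'}z=0$, equation \eqref{eq:four} gives
\[
d_{x',y'}d_{x,y}z=(1+\omega)^2z.
\]
Also $\Omega(x\otimes z)=\omega x\otimes z$, and evaluation of $C$ on $x\otimes x\otimes z$ gives $C(\beta+2\alpha)=5+4\omega$.

Suppose $\omega\ne-1$. Then $\beta+2\alpha$ is a weight. It is not $0$, because $\beta=-2\alpha$ and \eqref{eq:C} would give $p=3$ and $\beta=\alpha$. Hence $5+4\omega=1$, a contradiction. So $\omega=-1$. The same argument with $M$ and $M'$ interchanged gives $-\omega=-1$, which is absurd.

\smallskip
\emph{Step 4.} If $\dim M\geq 2$, we now have $T=M\oplus M'\oplus T_0$. The component of $\Phi$ on $M\times M\times M'\times M'$ is $\fr{gl}(M)$-invariant, because $N=0$. The only other possible components are those on $T_0\times M^3$ and $T_0\times M'^3$, with $\dim M=3$, and they are multiples of determinants. Hence $\frsl(M)\subseteq\fr c$. This is impossible, since $\frsl(M)$ contains maps with two different eigenvalues.
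\end{proof}

Let $\Sigma$ be the set of nonzero weights. Choose $x_\alpha\in T_\alpha$ with $(x_\alpha|x_{-\alpha})=1$, and write $d_{\alpha,\beta}=d_{x_\alpha,x_\beta}$. The map $h_\alpha=d_{-\alpha,\alpha}$ is diagonal, so it lies in $\fr t$. The pairing $(\alpha,\beta)=\beta(h_\alpha)$ is symmetric, and therefore it extends to a biadditive form on $\mathbb Z\Sigma$. By \eqref{eq:h},
\[
(\alpha,\alpha)=1\quad\text{for all $\alpha\in\Sigma$.}
\]
In particular, $\beta=-2\alpha$ with $\alpha,\beta\in\Sigma$ forces $p=3$ and $\beta=\alpha$. For $\beta\ne\pm\alpha$, the vectors $x_{\pm\alpha},x_{\pm\beta}$ span a subsystem $\tD_{(\alpha,\beta)}$, and
\begin{equation}\label{eq:dab}
d_{\alpha,\beta}x_{-\alpha}=\bigl(1+(\alpha,\beta)\bigr)x_\beta.
\end{equation}

\begin{lemma}\label{le:root}
If $\beta\ne\pm\alpha$ and $(\alpha,\beta)\ne-1$, then any $d\in\fr d$ of weight $\alpha+\beta$ is a scalar multiple of $d_{\alpha,\beta}$.
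\end{lemma}
\begin{proof}
The element $2\alpha+\beta$ is nonzero and has square $5+4(\alpha,\beta)\ne1$, so $dx_\alpha=0$. By \eqref{eq:h}, $(1+(\alpha,\beta))d=[h_\alpha,d]=d_{x_\alpha,dx_{-\alpha}}$, and $dx_{-\alpha}\in kx_\beta$.
\end{proof}

Call $\alpha,\beta,\gamma\in\Sigma$ a \emph{triple} if the three pairs $\pm\alpha$, $\pm\beta$, $\pm\gamma$ are different. Its \emph{product} is $\{x_\alpha x_\beta x_\gamma\}$. The form $\Phi$ is determined by the pairing and by the products of the triples. Put
\[
m=(\{x_\alpha x_\beta x_\gamma\}|\{x_{-\alpha}x_{-\beta}x_{-\gamma}\}),\qquad
l=1+(\alpha,\beta)+(\alpha,\gamma)+(\beta,\gamma).
\]
Both are symmetric in $\alpha,\beta,\gamma$, and neither changes if all three signs are changed. Apply \eqref{eq:four} to $x_\gamma$, with $x=x_\alpha$ and $y=x_\beta$, to get
\begin{align*}
m(-\alpha,\beta,\gamma)-m(\alpha,\beta,\gamma)&=\bigl(1+(\beta,\gamma)\bigr)\bigl((\alpha,\beta)+(\alpha,\gamma)\bigr)\\
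&=\tfrac14\bigl(l(\alpha,\beta,\gamma)^2-l(-\alpha,\beta,\gamma)^2\bigr).
\end{align*}
Thus
\begin{equation}\label{eq:ml}
\text{$4m+l^2$ does not depend on the signs of $\alpha,\beta,\gamma$.}
\end{equation}

Suppose that a triple satisfies $\alpha+\beta+\gamma=0$. Then its three pairings equal $-\frac12$. The product $\{x_{-\alpha}x_\beta x_\gamma\}$ has weight $-2\alpha$, so it lies in $kx_\alpha$. It is also orthogonal to $x_{-\alpha}$, so it is $0$. Hence \eqref{eq:ml} gives $4m+\frac14=\frac94$, that is, $m=\frac12$. In particular, $T_0\ne0$.

Whenever $T_0\ne0$, take $e\in T_0$ with $(e|e)=1$ and define $x\cdot y=\{exy\}$ on $e^\perp$. (Algebras obtained in this way from a nonisotropic vector are used in \cite{EKO}.) Then $d_{e,x}e=x$ and $d_{e,x}y=x\cdot y-(x|y)e$, whence
\begin{equation}\label{eq:e}
d_{x,y}=[d_{e,x},d_{e,y}]-d_{e,x\cdot y}\qquad(x,y\in e^\perp).
\end{equation}
So this product determines $T$, and it is zero only if $\Phi=0$. For $\beta\ne\pm\alpha$, the previous paragraph shows that $x_\alpha\cdot x_\beta\ne0$ if and only if $\alpha+\beta\in\Sigma$, and in that case $(\alpha,\beta)=-\frac12$. Applying \eqref{eq:e} to $h_\alpha x_\beta$, we also get:
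\begin{equation}\label{eq:sum}
\text{if $T_0\ne0$, $\beta\ne\pm\alpha$ and $(\alpha,\beta)\ne0$, then $\alpha+\beta\in\Sigma$ or $\alpha-\beta\in\Sigma$.}
\end{equation}

\begin{proposition}\label{pr:triples}
After reordering and changing signs, any triple has one of these types:
\[
\begin{array}{c|c|l}
\text{type}&(\alpha,\beta),\ (\alpha,\gamma),\ (\beta,\gamma)&\\ \hline
\tO&0,\ 0,\ 0&\\
\tU&-1,\ -1,\ -1&\\
\tQ&-3,\ 1,\ 1&\alpha+\beta+\gamma\in\Sigma\\
\tF\ (p\ne3)&-1/3,\ -1/3,\ -1/3&\alpha+\beta+\gamma\in\Sigma\\
\tG&-1/2,\ -1/2,\ -1/2&\alpha+\beta+\gamma=0
\end{array}
\]
In types $\tO$ and $\tU$ the product vanishes for all choices of signs. In the other types it is nonzero exactly for $\pm(\alpha,\beta,\gamma)$, and then $m$ is a nonzero constant depending only on the type.
\end{proposition}
\begin{proof}
Type $\tG$ has been dealt with, so assume that no sum $\pm\alpha\pm\beta\pm\gamma$ is $0$. The square of $\alpha+\beta+\gamma$ is $1+2l$, so the product vanishes if $l\ne0$. The four values of $l$, for the four choices of signs up to a global one, add up to $4$. By \eqref{eq:ml}, the nonzero ones have the same square, and this square is $4m$ for any choice with $l=0$. Hence the product is nonzero if and only if $l=0$.

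Up to order, the four values of $l$ are therefore one of
\begin{gather*}
(1,1,1,1),\quad(-2,2,2,2),\quad(0,4,4,-4),\quad(0,\tfrac43,\tfrac43,\tfrac43),\\
(2,2,0,0),\quad(4,0,0,0).
\end{gather*}
The first four give the types $\tO$, $\tU$, $\tQ$ and $\tF$. In the last two we may assume that $(\alpha,\beta)=1$ and $(\alpha,\gamma)=(\beta,\gamma)=t$, with $t=0$ or $t=1$. These must be excluded.

Put $\nu=\alpha-\beta\ne0$. Since $l(\pm\alpha,\mp\beta,\gamma)=0$, both $\gamma+\nu$ and $\gamma-\nu$ are in $\Sigma$. So $\gamma+\nu,\gamma-\nu,\gamma$ is a triple, and all its pairings are $1$. The product $\{x_{\gamma+\nu}x_{\gamma-\nu}x_{-\gamma}\}$ lies in $kx_\gamma$ and is orthogonal to $x_{-\gamma}$. It thus vanishes, although the corresponding $l$ is $0$. Hence this triple has type $\tG$, which forces $p=3$ and $T_0\ne0$. Note that now $-\frac12=1$.

If $t=0$, then $x_\alpha\cdot x_{-\beta}=x_\alpha\cdot x_\gamma=x_{-\beta}\cdot x_\gamma=0$. By \eqref{eq:e}, $d_{\alpha,-\beta}x_\gamma=0$. This contradicts $l(\alpha,-\beta,\gamma)=0$.

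If $t=1$, then $x_\alpha\cdot x_\beta\ne0$ by \eqref{eq:sum}. The derivation $d=[d_{e,x_\alpha},d_{e,x_\beta}]$ has weight $\alpha+\beta$, and $de=2x_\alpha\cdot x_\beta\ne0$. By Lemma \ref{le:root}, $d$ is a nonzero multiple of $d_{\alpha,\beta}$. But $x_\alpha\cdot x_{-\gamma}=x_\beta\cdot x_{-\gamma}=0$, so $d_{\alpha,\beta}x_{-\gamma}=0$. This contradicts $l(\alpha,\beta,-\gamma)=0$.
\end{proof}

\section{Orthogonal triple systems and the Lie superalgebra $\frel(5;3)$}

The triples will now be assembled. The product of the three pairings of a triple does not change with the signs, and this will be used without comment.

If $p=3$ or $T_0=0$, write $\alpha\sim\beta$ when $\beta=\pm\alpha$ or $(\alpha,\beta)\ne\pm1$. A triple of type $\tO$, $\tU$, $\tQ$, $\tF$, $\tG$ contains $3$, $0$, $1$, $3$, $0$ instances of this relation, respectively. There are never exactly two, so $\sim$ is an equivalence relation on $\Sigma$.

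\begin{theorem}\label{th:even}
The nondegenerate orthogonal triple systems are $\tO_n$, $\tU_{2m}$, $\tQ_{4m}$, $\tD_\lambda$ and $\tT_7$, together with $\tT_8$ if $p\ne3$, and with $\tT_{13}$, $\tT_{16}$ and $\tT_{25}$ if $p=3$.
\end{theorem}
\begin{proof}
If $\Phi=0$, in particular if $\dim T\leq3$, then $T$ has type $\tO$. If $\dim T=4$, then $T$ is some $\tD_\lambda$. Assume that $\dim T\geq5$ and $\Phi\ne0$. The systems in the statement of a given dimension $\geq5$ are distinguished by their inner derivation algebras. So it suffices to show that in each dimension there are at most as many isomorphism classes as are listed.

\smallskip
\emph{Case 1: $T_0\ne0$.} The product on $e^\perp$ is nonzero, so there is a triple with $\alpha+\beta+\gamma=0$. For any $\rho\in\Sigma$,
\begin{equation}\label{eq:rho}
(\rho,\alpha)+(\rho,\beta)+(\rho,\gamma)=0.
\end{equation}

Let $p\ne3$ and $\rho\ne\pm\alpha,\pm\beta,\pm\gamma$. By \eqref{eq:sum}, the three terms in \eqref{eq:rho} lie in $\{0,\pm\frac12\}$, so one of them is $0$. This gives a triple with both zero and nonzero pairings, and there is no such type for $p\ne3$. Hence $\dim T=7$. After rescaling the basis, $\{x_\alpha x_\beta x_\gamma\}=e$, and then $m=\frac12$ determines $\Phi$. So there is at most one such system.

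Let $p=3$. If $\rho$ is not equivalent to any of $\alpha,\beta,\gamma$, the terms in \eqref{eq:rho} are $\pm1$, and so they are all equal. We may take them to be $1$. Then $\alpha,\beta,\rho$ has type $\tG$ and $\rho=\gamma$, a contradiction. Thus there are exactly three classes, and $e^\perp=W_1\oplus W_2\oplus W_3$ accordingly. Moreover, $W_i\cdot W_i=0$ and $W_i\cdot W_j\subseteq W_l$ for $\{i,j,l\}=\{1,2,3\}$.

For $x\in W_1$, let $L_x$ be the multiplication by $x$ on $W_2\oplus W_3$. We claim that
\[
L_xL_y+L_yL_x=(x|y)1\qquad(x,y\in W_1).
\]
Let $\mu$ be a weight of $W_1$ and $\eta$ a weight of $W_2\oplus W_3$. Then $x_\mu\cdot x_\eta\ne0$ exactly when $(\mu,\eta)=1$, and in that case $(\mu,\mu+\eta)=-1$. This proves the claim for $x=y=x_\mu$. For $x=x_\mu$ and $y=x_{-\mu}$, one of the two summands kills $x_\eta$, and the claim follows from $h_\mu=[L_{x_{-\mu}},L_{x_\mu}]$, which is \eqref{eq:e}. Finally, let $\mu'\ne\pm\mu$ be a weight of $W_1$. The derivation $d_{-\mu,\mu'}$ kills $e$, preserves $W_1$ and takes $x_\mu$ to $x_{\mu'}$. Its commutator with $L_{x_\mu}^2=0$ gives the remaining case.

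Since $L_x$ is skew, the claim gives $(x\cdot y|x\cdot y)=(x|x)(y|y)$ for $x\in W_1$ and $y\in W_2$. By symmetry, the three $W_i$ have the same even dimension. Identify $W_1$ and $W_2$ with $W_3$ through multiplication by unit vectors. Then $W_1\times W_2\to W_3$ becomes the product of a unital composition algebra. By Hurwitz's theorem \cite[\S 33]{KMRT}, its dimension is $2$, $4$ or $8$, and this dimension determines it. The form $(x\cdot y|z)$ is alternating, so this product determines the one on $e^\perp$. Thus there is at most one system in each of the dimensions $7$, $13$ and $25$.

\smallskip
\emph{Case 2: $T_0=0$ and there is only one class.} All the triples have type $\tO$ or $\tF$. Two triples that share two pairs have the same type, so all have the same type, and this is $\tF$ because $\Phi\ne0$. Take $\alpha+\beta+\gamma+\delta=0$, with all six pairings equal to $-\frac13$. If $\rho$ belonged to a fifth pair, then $(\rho,\alpha)(\rho,\beta)=\frac19$, and likewise for any two of the four weights. So the four pairings of $\rho$ with them would be equal and nonzero, whereas their sum is $0$. Hence $\dim T=8$. After rescaling, $\Phi(x_\alpha,x_\beta,x_\gamma,x_\delta)=1$, and the value of $m$ determines the rest. There is at most one such system, and $p\ne3$.

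\smallskip
\emph{Case 3: $T_0=0$ and every class is a single pair.} All the triples have type $\tU$. Choose representatives $\alpha_i$ of the pairs with $(\alpha_1,\alpha_i)=-1$ for $i>1$. Then $(\alpha_i,\alpha_j)=-1$ for all $i\ne j$, and $\Phi$ is determined. This accounts for $\tU_{2m}$.

\smallskip
In the remaining cases $T_0=0$, there are at least two classes, and some class has more than one pair. Let $\alpha\sim\beta\not\sim\gamma$ with $\beta\ne\pm\alpha$, and choose the signs so that $(\alpha,\gamma)=(\beta,\gamma)=1$. The triple has type $\tQ$, so
\begin{equation}\label{eq:Qtriple}
(\alpha,\beta)=-3,\qquad \alpha+\beta+\gamma\in\Sigma,\qquad(\alpha+\beta+\gamma,\gamma)=3.
\end{equation}
Thus $\alpha+\beta+\gamma$ gives a second pair in the class of $\gamma$, and every class has at least two pairs.

\smallskip
\emph{Case 4: every class has exactly two pairs.} Fix $\alpha_1=\alpha$, $\beta_1=\beta$ and $\gamma$ as above, and put $\theta=\alpha_1+\beta_1$. Any $\rho\not\sim\alpha_1$ satisfies $(\rho,\alpha_1)=(\rho,\beta_1)$. This is clear if $\rho\sim\gamma$, for then $\rho=\pm\gamma$ or $\pm(\theta+\gamma)$. Otherwise it holds because $\alpha_1,\gamma,\rho$ and $\beta_1,\gamma,\rho$ have type $\tU$.

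By \eqref{eq:Qtriple}, each class is then $\{\pm\alpha_i,\pm\beta_i\}$, with $\alpha_i+\beta_i=\theta$ and $(\alpha_i,\beta_i)=-3$. For $i>1$, the pairings of $\alpha_i,\beta_i$ with $\alpha_1,\beta_1$ are $-1$. The triples of type $\tU$ show that the same holds for any two classes. By Lemma \ref{le:root} and \eqref{eq:dab}, the $d_{\alpha_i,\beta_i}$ are nonzero and proportional, so we can rescale the basis to make them equal. Then \eqref{eq:dab} gives
\[
\Phi(x_{\alpha_i},x_{\beta_i},x_{-\alpha_j},x_{-\beta_j})=-2\qquad(i\ne j).
\]
These values describe all the nonzero products of triples, so $\Phi$ is determined. This accounts for $\tQ_{4m}$.

\smallskip
\emph{Case 5: some class has pairs $\pm\alpha_1,\dots,\pm\alpha_r$ with $r\geq3$.} Take any $\gamma$ outside this class, and choose the signs so that $(\alpha_i,\gamma)=1$. Then $(\alpha_i,\alpha_j)=-3$ for $i\neq j$, so the values of $l$ for $\alpha_1,\alpha_2,\alpha_3$ are $-8,4,4,4$. These must have the same square. Hence $p=3$, and the $\alpha_i$ are orthogonal.

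By repeated use of \eqref{eq:Qtriple}, $\gamma_I=\gamma+\sum_{i\in I}\alpha_i$ lies in the class of $\gamma$ whenever $|I|$ is even. The four $\gamma_I$ with $I\subseteq\{1,2,3\}$ are mutually orthogonal. So the class of $\gamma$ has at least four pairs and, reversing the roles, $r\geq4$. If $|I|=4$, then $(\gamma_I,\gamma)=-1$. Since $\gamma_I\sim\gamma$, this means that $\gamma_I=-\gamma$, that is, $\gamma=\sum_{i\in I}\alpha_i$. Therefore $r=4$.

Now fix the signs of the $\alpha_i$. Every weight outside their class is $\pm\alpha_1\pm\alpha_2\pm\alpha_3\pm\alpha_4$, and any even number of these signs can be changed. The weights $\alpha_1+\alpha_2+\alpha_3\pm\alpha_4$ cannot both occur, since with $\alpha_4$ they would give a triple of type $\tG$. Hence there are two classes, and $T=W_1\oplus W_2$ with $\dim W_i=8$.

The product $\{\dots\}$ vanishes on each $W_i$. So $T$ is determined by the action on $W_2$ of the maps $d_{x,y}$ with $x,y\in W_1$, and $\sigma_{x,y}\mapsto d_{x,y}|_{W_2}$ is a representation of $\frso(W_1)$. Give the weight vector of weight $\sum\epsilon_i\alpha_i$ the degree $-\frac12(\epsilon_1,\dots,\epsilon_4)$ in the weight lattice of $D_4$. By Proposition \ref{pr:triples}, this makes $W_2$ a graded irreducible module with the weights of a half-spin module. Such a module is determined by its highest weight, and its invariant form is unique up to a scalar. The two half-spin modules are interchanged by an isometry of $W_1$. Thus there is at most one such system, and it has dimension $16$.
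\end{proof}

\section{Mixed systems and the Lie superalgebra $\frbr(2;3)$}

In this section $A=T\subo$ and $B=T\subuno$ are nonzero. They are nondegenerate subsystems, so they are given by Theorem \ref{th:even} and Proposition \ref{pr:odd}. Put $\fra=\inder A$ and $\frb=\inder B$. For $x,y\in A$ and $a,b\in B$, write
\[
\pi(x,y)=d_{x,y}|_B,\qquad\rho(a,b)=d_{a,b}|_A,\qquad\text{so that}\quad(\pi(x,y)a|b)=(\rho(a,b)x|y).
\]

\begin{lemma}\label{le:det}
For $a,b,c,u\in B$, summing cyclically over $a,b,c$,
\begin{equation}\label{eq:Q}
\Phi(a,b,c,u)1=\rho(\{abc\},u)+\cyc\bigl(\rho(a,u)-(a|u)\bigr)\rho(b,c).
\end{equation}
The system $T$ is determined by its bilinear form together with $\pi$, or with $\rho$.
\end{lemma}
\begin{proof}
We have $d_{x,a}b=\rho(a,b)x-(a|b)x$. Expanding $[d_{x,a},d_{b,c}]=-[d_{b,c},d_{x,a}]$ gives $d_{x,\{abc\}}+\cyc d_{\rho(b,c)x,a}=0$. Apply this to $u$ to get \eqref{eq:Q}. The self-adjoint parts of \eqref{eq:P} (with $S=A$) and of \eqref{eq:Q} express $\Phi$ on $A$ and on $B$ through anticommutators of values of $\pi$ and $\rho$.
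\end{proof}

Some facts will be read from the two lists. Both $[\fra,\fra]$ and $[\frb,\frb]$ are direct sums of perfect ideals that are simple modulo their centers. These will be called the \emph{factors} of $\fra$ and $\frb$. The centralizer of $[\fra,\fra]$ in $\frso(A)$ is $0$ unless $A=\tU_{2m}$. In that case it is $kJ_1$ if $m\neq 2$, and a copy of $\frsl_2$ if $m=2$. In all cases, the squares of its elements are scalars.

\begin{lemma}\label{le:K}
Let $K\subseteq\frsp(B)$ be an abelian Lie algebra of derivations of $B$, normalized by $\frb$. Then $\dim K\leq1$, and $K=0$ unless $\dim B=2$ or $B$ has type $\tU$.
\end{lemma}
\begin{proof}
This is clear if $\dim B=2$. Otherwise $[\frb,K]$ is an abelian ideal of $\frb$, hence central, and so $K$ commutes with $[\frb,\frb]$. The centralizer of $[\frb,\frb]$ in $\frsp(B)$ is $kJ_1$ in type $\tU$, and $0$ in the other cases.
\end{proof}

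For a factor $\frn$ other than $L(1)$, put $\nu(\frn)=4/\langle H,H\rangle$, where $H$ is the coroot of a long root and the form is \eqref{eq:form}. This is the squared length of a long root. It depends only on the simple quotient of $\frn$ with its form, since the automorphisms of that quotient preserve the form (see \cite{Steinberg}). The nonzero weights of $A$ have squared length $1$ by \eqref{eq:h}. Together with \eqref{eq:classical}, this gives the values for the factors of $\fra$:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
A&\nu&A&\nu\\ \hline
\tO_3&1&\tD_\lambda&2\pm2\lambda\ \ (\frn_\pm)\\
\tO_n\ (n\geq5),\ \tT_{13},\ \tT_{16},\ \tT_{25}&2&\tT_7\ (p\ne3)&3\\
\tU_{2m}\ (m\geq3)&4&\tT_7\ (p=3)&1\\
\tQ_{4m}\ (m\geq2)&-4\ (\frsl_2),\ \ 8\ (\frsp_{2m})&\tT_8&8/3
\end{array}
\]

For $B$, the form \eqref{eq:form} extends to an invariant form on $\frg(B)$ whose restriction to $\frsp(V)$ does not depend on $B$. The roots of $\frsp(V)$ are long in the classical simple Lie algebras $\frg(B)$, and \eqref{eq:classical} gives the value $-4$ for a long root. Hence $\nu=-4$ for every factor of $\frb$ other than $L(1)$, with three exceptions, all isomorphic to $\frsl_2$:
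\begin{itemize}
\item the factor $\frso_3$ of $\tQ'_6$, where $\nu=-2$;
\item the factor of $\tT'_4$, where $\nu=-4/3$;
\item $p=3$ and $\dim B=2$, where $d_{a,b}=t\sigma_{a,b}$ on $B$ with $t\ne0$, so that $\nu=-4t$ determines $B$.
\end{itemize}

Let $\frs_A$ and $\frs_B$ be the ideals of $\frs$ spanned by the $d_{x,y}$ and by the $d_{a,b}$. The restriction maps $\frs_A\to\fra$ and $\frs_B\to\frb$ have central kernels and preserve the forms. For a factor $\frn$ of $\fra$, let $\tilde\frn$ be the derived algebra of its preimage in $\frs_A$. This is a perfect ideal of $\frs$, and it is simple modulo its center. Call $\frn$ \emph{active} if $\tilde\frn B\ne0$. If $\frn$ is not active, then $\tilde\frn$ commutes with $\frs_B$.

\begin{lemma}\label{le:inactive}
If no factor is active, then $T$ has type $\tO$ or $\tU$.
\end{lemma}
\begin{proof}
The values of $\rho$ centralize $[\fra,\fra]$. If $\rho=0$, then $T$ has type $\tO$ by Lemma \ref{le:det}. Otherwise $A=\tU_{2m}$, and the values of $\rho$ span a line. This is clear for $m\ne2$. For $m=2$ it follows from Lemma \ref{le:K}, because $\frs_A|_B$ is abelian and has the same dimension as $\frs_B|_A$.

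So $\rho(a,b)=(Xa|b)J$, with $0\ne X\in\frsp(B)$, $0\ne J\in\frso(A)$ and $J^2=\kappa1$. The coefficients of $1$ and of $J$ in \eqref{eq:Q} give
\[
\{abc\}=\kappa\cyc(Xb|c)Xa,\qquad X\{abc\}=\cyc(Xb|c)a.
\]
Thus $\cyc(Xb|c)Ya=0$, where $Y=\kappa X^2-1$. Taking $b=c$ with $(Xb|b)\ne0$ shows that $Y$ has rank at most $1$. But $(Ya|b)$ is alternating, so $Y=0$. After rescaling, $J^2=1$ and $X^2=1$. The system of type $\tU$ defined by $J\oplus X$ has the same $\rho$ as $T$, so it coincides with $T$.
\end{proof}

\begin{lemma}\label{le:active}
Assume that some factor $\frn$ of $\fra$ is active.
\begin{enumerate}
\item $\frn$ is simple, and restriction from $\tilde\frn$ identifies it with a factor of $\frb$ having the same $\nu$. No other factor is active.
\item $\pi(x,y)$ is the action on $B$ of the $\frn$-component of $d_{x,y}|_A$, and $\rho(a,b)$ is the action on $A$ of the $\frn$-component of $d_{a,b}|_B$.
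\item If $B$ is $\tQ'_{2n}$ $(n\geq2)$, $\tT'_4$ or $\tT'_{14}$, and $a,a'$ are highest and lowest weight vectors with $(a|a')=1$, then $\rho(a,a')^2=1$. In particular, $\dim A$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:form}, $\langle\tilde\frn,\frs_B\rangle\ne0$. As $\tilde\frn$ is perfect, first $[\tilde\frn,\frs_B]\ne0$, and then $[\tilde\frn,[\tilde\frn,\frs_B]]\ne0$. So the ideal $[\tilde\frn,\frs_B]$ of $\tilde\frn$ is not central, and it must be all of $\tilde\frn$. Thus $\tilde\frn\subseteq\frs_B$, and $\tilde\frn|_B$ is a factor of $\frb$ with the same simple quotient and the same $\nu$ as $\frn$.

This excludes $A=\tU_{2m}$ with $m\geq3$, since $4\ne-4$. It also excludes $\tT_7$, since $\frg_2$ is not a factor of any $\frb$, and $1\ne-4$ for $p=3$. In the remaining cases both images of $\tilde\frn$ are centerless, so $\tilde\frn$ is simple.

Let $\frm$ be the sum of the $\tilde\frn$ over all the active factors. Then $\frs_A=\frm\oplus\frs_A'$ and $\frs_B=\frm\oplus\frs'_B$, where the second summands are ideals orthogonal to $\frm$. The conditions $\frs_A'B=0$ and $\frs'_BA=0$ are both equivalent to $\langle\frs'_A,\frs'_B\rangle=0$. Now $\frs_B'|_A$ commutes with all the factors of $\fra$, so it is $0$ unless $A=\tU_4$. If $A=\tU_4$, then $\frm\cong\frsl_2$ has $\nu=4$, and Lemma \ref{le:K} applies to $K=\frs'_A|_B$. If $\dim B=2$, then $K=0$ because it commutes with $\frm$. If $B$ has type $\tU$, it must be $\tU'_4$, where $\nu=-4\neq 4$. So $K=0$. This proves (2), with $\frm$ in place of $\frn$.

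In the situation of (3), twice the highest weight is not a root, so $d_{a,a}|_B=0$. Hence $\rho(a,a)=0$ and $\{aaa'\}=-\sigma_{a,a}a'=2a$. The self-adjoint part of \eqref{eq:Q} for $a,a,a',a'$ then reads $2=2\rho(a,a')^2$. This proves (3).

Finally, suppose that two factors are active. Then $B=\tQ'_{2n}$ with $n\geq3$, and $A$ is the tensor product of the natural modules of its two factors. The element $d_{a,a'}|_B$ is dual to the highest weight, so it has a nonzero semisimple component in each factor of $\frb$. Therefore $\rho(a,a')$ has eigenvalues $\mu_1+\mu_2$ and $\mu_1-\mu_2$, with $\mu_1\mu_2\ne0$. Their squares are different, contrary to (3).
\end{proof}

By Lemmas \ref{le:det} and \ref{le:active}, if there is an active factor $\frn$, then $T$ is determined by $A$, $B$ and the isomorphism of $\frn$ onto a factor of $\frb$. The automorphisms of $\frn$ are generated by the adjoint group and the diagram automorphisms \cite{Steinberg}. The former are induced by automorphisms of $A$, since the simply connected group preserves $(.|.)$, $\fra$ and \eqref{eq:form}. Nontrivial diagram automorphisms occur only for $A=\tO_n$ with $n$ even, and they are induced by isometries of $A$, apart from triality. So the choice of the isomorphism matters only for $A=\tO_8$.

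\begin{theorem}\label{th:mixed}
A nondegenerate mixed system is either classical or isomorphic to exactly one of the systems in Table \ref{ta:mixed}.
\end{theorem}
\begin{proof}
By Lemma \ref{le:inactive}, we may assume that there is an active factor $\frn$.

We start with a remark on $A=\tQ_{4m}=V'\otimes W$, for $m\geq2$. Let $v,v'$ be eigenvectors of $J_3$ in $V'$ with eigenvalues $1,-1$, and let $w_1,w_1',w_2,w_2'$ be part of a symplectic basis of $W$. Suitably normalized, the vectors
\begin{equation}\label{eq:sub}
x=v\otimes w_1,\quad x'=v'\otimes w_1',\quad y=v\otimes w_2,\quad y'=v'\otimes w_2'
\end{equation}
span a subsystem $\tD_{-1}$, by \eqref{eq:classical}.

\smallskip
\emph{Case 1: $\frn\cong\frsl_2$.} Then $A$ is $\tQ_{4m}$, $\tD_\lambda$ or $\tO_3$.

Let $A=\tQ_{4m}$ with $m\ge1$, and let $\frn$ be spanned by the $J_i$. If $J_i$ acts on $B$ as $X_i$, then $\pi(.,.)=\sum(J_i\,.|.)X_i$. Suppose that $X_i^2=1$ for all $i$. Then the commutation relations force the $X_i$ to anticommute, and $T$ is the system of type $\tQ$ defined by the $J_i\oplus X_i$, by Lemma \ref{le:det}. For $m\geq2$ this condition always holds. Indeed, for the vectors \eqref{eq:sub} we have $\pi(x,y)=\pi(x,y')=0$ and $\pi(x',x)=\pi(y',y)=-X_3$. So \eqref{eq:four} gives $X_3^2=1$, and the same applies to $X_1$ and $X_2$.

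Let $A=\tD_\lambda$, with the sign of $\lambda$ chosen so that $\frn=\frn_+$. If $\nu(\frn)=2+2\lambda=-4$ and $B$ is a sum of natural $\frn$-modules, then $A=\tQ_4$, and $T$ has type $\tQ$ by the previous paragraph. This covers all the factors $\frsl_2$ of $\frb$ apart from the three exceptions listed above. The first two exceptions give the pairs
\[
(A,B)=(\tD_{-2},\tQ'_6),\qquad (A,B)=(\tD_{-5/3},\tT'_4).
\]
In the third one, $p=3$ and $\dim B=2$. Apply \eqref{eq:four} to a nonzero vector of $B$ killed by $\pi(x,y)$. Here $\pi(x,y')=0$, and both $\pi(x',x)$ and $\pi(y',y)$ act on that vector as $(1+\lambda)/2$. We get $(\lambda+3)(3\lambda+1)=0$. Hence $\lambda=-3$, and $T$ has type $\tQ$ again.

Let $A=\tO_3$. By Lemma \ref{le:active}\,(3), $\dim B=2$. If $p\ne3$, then $B=\tO'_2$, and \eqref{eq:Q} gives $3\rho(a,a)^2=0$. This is impossible, since no nonzero element of $\frso_3$ has square $0$. So $p=3$, and $\nu=1$ determines $B$. This leaves at most one system, of superdimension $3|2$.

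\smallskip
\emph{Case 2: $\frn\not\cong\frsl_2$.} Now $\nu(\frn)=-4$. If $A=\tT_8$, this means that $p=5$, and then $B=\tQ'_{14}$. Otherwise $\nu(\frn)$ is $2$ or $8$, so $p=3$. Comparing the factors of $\fra$ and $\frb$, we find that $A\ne\tT_{25}$ and that the possible pairs $(A,B)$ are
\begin{gather*}
(\tO_n,\tQ'_{2n})\ \ (n\geq5),\quad(\tO_5,\tO'_4),\quad(\tO_6,\tU'_8),\quad(\tO_{12},\tT'_{32}),\\
(\tQ_{4m},\tO'_{2m})\ \ (m\geq2),\quad(\tQ_8,\tQ'_{10}),\quad(\tQ_{12},\tT'_{14}),\\
(\tT_{13},\tO'_6),\quad(\tT_{13},\tT'_{14}),\quad(\tT_{16},\tQ'_{18}).
\end{gather*}
The pair $(\tT_{13},\tT'_{14})$ is excluded by Lemma \ref{le:active}\,(3).

For $(\tO_n,\tQ'_{2n})$, write $B=V'\otimes W$. The $\frso(W)$-component of $d_{a,a'}|_B$ has rank $2$ on $W$, while $\rho(a,a')$ is invertible. So the $\frn$-modules $A$ and $W$ are not isomorphic. Hence $n=8$, and $A$ is a half-spin module for $\frso(W)$. The two choices are interchanged by an isometry of $W$, so they give at most one system.

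For $(\tQ_{4m},\tO'_{2m})$, we have $B\cong W$ as a module for $\frn=\frsp(W)$. If $m\geq3$, take a nonzero vector orthogonal to $w_1,w_1',w_2,w_2'$. It is killed by all the values of $\pi$ on the vectors \eqref{eq:sub}, and \eqref{eq:four} gives $0=-1$. So $m=2$.

\smallskip
The surviving pairs are exactly those in the last two columns of Table \ref{ta:mixed}, and each of them gives at most one nonclassical system. For a given $p$, their superdimensions are different. In \S 1 a nonclassical system of each of these superdimensions was constructed. This finishes the proof.
\end{proof}

\section{The Lie superalgebras with a triple system model}

Theorem \ref{th:main} and Proposition \ref{pr:gT} give at once:

\begin{corollary}\label{co:Lie}
Let $\frg$ be a simple Lie superalgebra with $\frg\subuno\ne0$. Then $\frg$ is the direct sum of a subalgebra $\frsl_2\subseteq\frg\subo$ and of trivial and natural modules for it if and only if it is one of the following:
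\begin{enumerate}
\item a simple Lie superalgebra of type $\frosp$, $\frpsl$ or $D(2,1;\alpha)$;
\item $G(3)$ or $F(4)$, for $p\ne3$;
\item $\frel(5;5)$, for $p=5$;
\item $\frbr(2;3)$, $\frel(5;3)$, $\frg(1,6)$, $\frg(2,3)$, $\frg(2,6)$, $\frg(3,3)$, $\frg(3,6)$, $\frg(4,3)$, $\frg(4,6)$, $\frg(6,6)$, $\frg(8,3)$ or $\frg(8,6)$, for $p=3$.
\end{enumerate}
\end{corollary}

The results of \cite{Models} now take a definitive form.

\begin{corollary}
Let $T$ be a nondegenerate orthosymplectic triple system.
\begin{enumerate}
\item For $p=3$, $\frg(T)\cong\frbr(2;3)$ if and only if $T\cong B(4,2)^0$.
\item For $p=3$, $\frg(T)\cong\frel(5;3)$ if and only if $T$ is isomorphic to $T_{2S_8}$ or to the system of superdimension $8|10$ in Table \ref{ta:mixed}.
\item For $p=5$, $\frg(T)$ is never isomorphic to $\frbr(2;5)$.
\end{enumerate}
\end{corollary}
\begin{proof}
These three superalgebras have superdimensions $10|8$, $39|32$ and $10|12$. No other superalgebra in Corollary \ref{co:Lie} has any of these superdimensions, so the assertions can be read from Theorem \ref{th:main}.
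\end{proof}

\begin{remark}
Nondegeneracy is preserved by extension of scalars. So any simple orthosymplectic triple system over an arbitrary field of characteristic $\ne2$ is a twisted form of a system in Theorem \ref{th:main}. These forms are not described here. Nor are the null systems of \cite{EldNew} considered: their bilinear form is zero, which the definition excludes.
\end{remark}

\begin{thebibliography}{KMRT98}

\bibitem[BGL09]{BGL}
S.~Bouarroudj, P.~Grozman and D.~Leites, \emph{Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA \textbf{5} (2009), 060.

\bibitem[Bro84]{Brown}
G.~Brown, \emph{Freudenthal triple systems of characteristic three}, Algebras Groups Geom. \textbf{1} (1984), 399--441.

\bibitem[CE07a]{CE1}
I.~Cunha and A.~Elduque, \emph{An extended Freudenthal Magic Square in characteristic 3}, J.~Algebra \textbf{317} (2007), 471--509.

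\bibitem[CE07b]{CE2}
I.~Cunha and A.~Elduque, \emph{The extended Freudenthal Magic Square and Jordan algebras}, Manuscripta Math. \textbf{123} (2007), 325--351.

\bibitem[CE26]{CE3}
I.~Cunha and A.~Elduque, \emph{$J$-ternary algebras, structurable algebras, and Lie superalgebras}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. \textbf{120} (2026), article 59.

\bibitem[Eld06]{EldNew}
A.~Elduque, \emph{New simple Lie superalgebras in characteristic 3}, J.~Algebra \textbf{296} (2006), 196--233.

\bibitem[Eld07]{EldModular}
A.~Elduque, \emph{Some new simple modular Lie superalgebras}, Pacific J. Math. \textbf{231} (2007), 337--359.

\bibitem[Eld09]{Models}
A.~Elduque, \emph{Models of some simple modular Lie superalgebras}, Pacific J. Math. \textbf{240} (2009), 49--83; arXiv:0805.1304.

\bibitem[EKO03]{EKO}
A.~Elduque, N.~Kamiya and S.~Okubo, \emph{Simple $(-1,-1)$ balanced Freudenthal Kantor triple systems}, Glasgow Math. J. \textbf{45} (2003), 353--372.

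\bibitem[Kan24]{Kannan}
A.~S.~Kannan, \emph{New constructions of exceptional simple Lie superalgebras with integer Cartan matrix in characteristics 3 and 5 via tensor categories}, Transform. Groups \textbf{29} (2024); arXiv:2108.05847.

\bibitem[KMRT98]{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44, 1998.

\bibitem[Kos70]{Kostrikin}
A.~I.~Kostrikin, \emph{A parametric family of simple Lie algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{34} (1970), 744--756.

\bibitem[Mey68]{Meyberg}
K.~Meyberg, \emph{Eine Theorie der Freudenthalschen Tripelsysteme I, II}, Indag. Math. \textbf{30} (1968), 162--190.

\bibitem[Oku93]{Okubo}
S.~Okubo, \emph{Triple products and Yang-Baxter equation. I. Octonionic and quaternionic triple systems}, J. Math. Phys. \textbf{34} (1993), 3273--3291.

\bibitem[Ste61]{Steinberg}
R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.

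\end{thebibliography}

\end{document}
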